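\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\KK}{\mathbb K}
\newcommand{\ee}{\mathbf e}
\newcommand{\CX}{\mathcal X}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Partitions into powers and primes]{Partitions into powers and primes:\\ Differential transcendence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

This paper returns to the partition functions studied by Hardy and Ramanujan in \cite{HR1,HR2}, in which the parts are arbitrary, or are $k$-th powers, or are primes. The generating series are
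$$\prod_{n\geq 1}\frac{1}{1-q^n},\qquad \prod_{n\geq 1}\frac{1}{1-q^{n^k}}\quad(k\geq 2),\qquad \prod_{p}\frac{1}{1-q^{p}}.$$
The first is essentially a modular form, and therefore satisfies an algebraic differential equation. The other two have been studied extensively by the circle method \cite{W,RS,V}, and for $k$-th powers there is even a transformation law that generalizes that of the $\eta$-function \cite{W,Z}. It is natural to ask whether they too satisfy algebraic differential equations. The case of squares is particularly tempting, since the series $\sum q^{n^2}$ that lists the parts does satisfy one.

As far as we know, the question has been open for every $k\geq 2$ and for the primes; see \cite{P} for the place of such questions in enumerative combinatorics. Linear equations are easy to exclude, because the unit circle is a natural boundary. For series with multiplicative coefficients, such as the logarithmic derivative of the second product, linear differential equations and Mahler equations are treated in general in \cite{BBC,BS}. Nonlinear equations are another matter. The gap theorem of Lipshitz and Rubel \cite{LR} applies to very sparse series, and ours have no gaps. The theorem of Adamczewski, Dreyfus and Hardouin \cite{ADH} disposes of partitions into powers of a fixed integer, but it requires a linear difference equation. Among recent results on differential transcendence, \cite{Pa} makes use of the behavior of a $q$-series at roots of unity, and \cite{LLQS} works with Hasse derivatives modulo $2$. These are the closest in method to what follows.

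Our purpose is to show that the answer is negative in every case. More generally, \emph{the generating series of partitions into the values of any polynomial of degree at least two, or into primes, satisfies no algebraic differential equation.} The same holds for partitions into distinct parts. The precise statement is Theorem \ref{main}.

For polynomial parts the proof has a $p$-adic half and an archimedean half. Let $f=\sum a_nq^n$ have integer coefficients and let $\theta=q\,d/dq$. As in the work of Serre and Katz on $p$-adic modular forms \cite{S,K}, the derivatives $\theta^jf$ are the moments of a $p$-adic measure, whose values on Dirichlet characters are the twists $\sum\psi(n)a_nq^n$. Thus the twists are rapidly convergent $p$-adic limits of linear combinations of derivatives. Suppose $f$ satisfies an equation of order $r$ and the $a_n$ grow polynomially. An auxiliary polynomial then shows that the twists are \emph{algebraic} over the field generated by the derivatives, so that at most $r$ of them are algebraically independent. Integrality and growth enter here much as they do in Nesterenko's work \cite{N}. On the other hand, when $f$ is the logarithmic derivative of one of our products, the leading terms of the twists at suitable roots of unity approach linear combinations of Euler products, and these fill out a set of arbitrarily large dimension. For prime parts no twisting is needed, because the expansion in powers of $1/\log(1-|q|)$ already has infinitely many independent terms.

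The auxiliary polynomial requires a multiplicity estimate at $q=0$, which is a singular point of the equation. The estimates of \cite{N,B} at singular points assume Nesterenko's $D$-property, which we cannot check for an unknown equation. A crude bound suffices, and we prove one without that assumption in the Appendix.

\section{Differentially algebraic series}

\subsection{Conventions}\label{conv}
We write $\ee(x)=e^{2\pi ix}$. The letters $p$ and $\ell$ denote primes, and $\ord$ is the order of vanishing at $q=0$. The letter $C$ denotes a positive constant, depending only on the data fixed at the outset of an argument, whose value may change from one occurrence to the next.

A series $f\in\CC[[q]]$ is \emph{differentially algebraic} if $R(q,f,\theta f,\dots,\theta^nf)=0$ for some $n$ and some non-zero polynomial $R$ over $\CC$. Equivalently, the field
$$\CC\langle f\rangle=\CC(f,\theta f,\theta^2f,\dots)$$
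has finite transcendence degree $r$ over $\CC$. We call $r$ the \emph{order} of $f$. This property is preserved by field operations, by $\theta$, and by the substitutions $q\mapsto\zeta q$ with $\zeta\in\CC^\times$.

Suppose $f$ has order $r$ and put $x_j=\theta^jf$. Then $x_0,\dots,x_{r-1}$ are algebraically independent, and there is a non-trivial relation $A(x_0,\dots,x_r)=0$, which we choose of minimal degree in the last variable. The polynomial $S=\partial A/\partial X_r$ does not vanish at $x=(x_0,\dots,x_r)$. Differentiating the relation, we find that $x$ is a solution of a system
\begin{equation}\label{system}
S(x)\,\theta x_i=A_i(x),\qquad S(x)\neq 0,
\end{equation}
in which $S$ and the $A_i$ are polynomials. Two such systems can be merged by multiplying their denominators. Hence any finite set of differentially algebraic series occurs among the coordinates of a solution of a system \eqref{system}.

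\subsection{The weight filtration}
For $f\in\QQ[[q]]$ and $W\geq1$, let $V_W$ be the $\QQ$-span of the products $\prod_i\theta^{j_i}f$ with $\sum_i(j_i+1)\leq W$.

\begin{lemma}\label{dim}
If $f$ has order $r$, then $\dim_\QQ V_W\leq CW^r$.
\end{lemma}

\begin{proof}
Series with rational coefficients that are linearly independent over $\QQ$ remain so over $\CC$, so we may extend scalars. By \eqref{system} and induction, $x_{r+j}=B_j(x)/S(x)^{2j}$ for $j\geq1$, where $B_j$ is a polynomial of degree at most $Cj$. Taking $W$ to be an integer, we see that $S(x)^{2W}V_W$ consists of polynomials of degree at most $CW$ in $x_0,\dots,x_r$. Modulo $A$, these form a space of dimension $O(W^r)$.
\end{proof}

\subsection{A multiplicity estimate}
The following is proved in Appendix \ref{app}.

\begin{prop}\label{mult}
Let $x\in\CC[[q]]^n$ be a solution of a system \eqref{system}. There is a constant $C$ such that, for every $W\geq2$ and every polynomial $R$ of degree at most $W$ with $R(x)\neq0$, we have $\ord R(x)\leq W^C$.
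\end{prop}

\section{$p$-adic measures and twists}

\subsection{The measure attached to a power series}
Let $f=\sum a_nq^n\in\ZZ[[q]]$. For a function $\phi$ on the non-negative integers put
$$f_\phi=\sum_n\phi(n)a_nq^n.$$
On continuous functions $\ZZ_p\to\ZZ_p$, the map $\phi\mapsto f_\phi$ is a measure with moments $\theta^jf$. We need only the following instance of Mahler's expansion.

\begin{lemma}\label{mahler}
Let $\phi:\ZZ/p\ZZ\to\ZZ$. There are integers $c_j$, with $c_j$ divisible by $p^{\lfloor j/p\rfloor}$, such that
$$f_\phi=\sum_{j\geq0}c_j\binom{\theta}{j}f.$$
Each $\binom\theta jf$ belongs to $V_{j+1}\cap\ZZ[[q]]$.
\end{lemma}

\begin{proof}
Let $E$ be the shift operator on functions and put $c_j=((E-1)^j\phi)(0)$. Then $\phi(n)=\sum_jc_j\binom nj$ for $n\geq0$. Since $(E-1)^p\equiv E^p-1\pmod p$ and $E^p=1$ on functions of period $p$, the divisibility follows. Finally, $\binom\theta jf=\sum\binom nja_nq^n$.
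\end{proof}

\subsection{Algebraicity of twists}

\begin{prop}\label{twist}
Let $f=\sum a_nq^n\in\ZZ[[q]]$ be differentially algebraic, and suppose $|a_n|\leq C(n+1)^C$. Then for every prime $p$ and every $\phi:\ZZ/p\ZZ\to\CC$, the series $f_\phi$ is algebraic over $\CC\langle f\rangle$.
\end{prop}

\begin{proof}
We may assume that $\phi$ takes integer values and that $f$ has order $r\geq1$. The series $y=f_\phi$ is a linear combination of the $f(\zeta q)$ with $\zeta^p=1$, so it is differentially algebraic. Suppose that $x_0,\dots,x_{r-1},y$ are algebraically independent. Let $W$ be a large integer, put $h=\lceil W^{1+1/(2r)}\rceil$, and consider the $W^{r+1}$ monomials
$$u=x_0^{\alpha_0}\cdots x_{r-1}^{\alpha_{r-1}}y^\beta,\qquad 0\leq\alpha_i,\beta<W.$$
By Lemma \ref{mahler},
$$y^\beta=\sum_{j_1,\dots,j_\beta}c_{j_1}\cdots c_{j_\beta}\prod_{i=1}^\beta\binom\theta{j_i}f,$$
and the terms with $\sum j_i\geq p(h+W)$ are divisible by $p^h$. Discarding them, we find that every $u$ is congruent modulo $p^h\ZZ[[q]]$ to an element of
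$$M=V_{Ch}\cap\ZZ[[q]].$$
Truncation embeds $M$ in a free $\ZZ$-module of finite rank. So $M$ is free, and by Lemma \ref{dim} its rank is $\rho\leq Ch^r\leq CW^{r+1/2}$.

The group $M/p^hM$ has $p^{h\rho}$ elements. By the pigeonhole principle there are integers $m_u$, not all zero, with
$$|m_u|\leq H:=\lceil p^{h\rho/W^{r+1}}\rceil,\qquad G:=\sum_um_uu\in p^h\ZZ[[q]].$$
Note that $\log H\leq ChW^{-1/2}$. Our supposition implies that $G\neq0$, and Proposition \ref{mult} gives $n:=\ord G\leq W^C$. Each $u$ is a product of at most $(r+1)W$ series taken from a fixed finite set of series of polynomial growth. Its $n$-th coefficient is therefore at most $(C(n+1)^C)^{(r+1)W}$ in absolute value. The $n$-th coefficient of $G$ is a non-zero multiple of $p^h$, so
$$h\log p\leq ChW^{-1/2}+CW\log W.$$
This is false for large $W$.
\end{proof}

\section{Polynomial parts}\label{poly}

Let $g\in\QQ[T]$ have degree $k\geq2$ and take positive integer values at the positive integers. Let $w\in\QQ[T]$ be non-zero and integer-valued. Define
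\begin{equation}\label{Pi}
\Pi_{g,w}(q)=\prod_{n\geq1}(1-q^{g(n)})^{-w(n)}.
\end{equation}
For such a product $\Pi$ and an integer $b\geq2$, put $\Pi^{(b)}(q)=\Pi(q)/\Pi(q^b)$. This corresponds to using each part fewer than $b$ times. We also put $\Pi^{(\infty)}=\Pi$. Let $\varepsilon(l)=1-b$ if $b\mid l$, and $\varepsilon(l)=1$ otherwise. When $b=\infty$ it is understood that $\varepsilon=1$, that terms containing $b^{1-s}$ are omitted, and that $b$ has no prime divisors. In this section
$$F=\theta\log\Pi^{(b)}_{g,w}=\sum_{l,n\geq1}\varepsilon(l)\,w(n)g(n)\,q^{lg(n)},\qquad s=1+\frac{1+\deg w}{k}>1.$$
The coefficients of $F$ are integers of polynomial growth.

\subsection{Twists near roots of unity}

\begin{lemma}\label{chars}
For infinitely many primes $\ell$ there is a non-trivial Dirichlet character $\psi$ modulo $\ell$ such that
$$m(\psi):=\frac1\ell\sum_{n\bmod\ell}\psi(g(n))\neq0.$$
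\end{lemma}

\begin{proof}
Choose $c\in\ZZ$ such that $g-c$ has simple roots, and let $\ell$ be a large prime that splits completely in its splitting field. Then $g$ is not injective on $\FF_\ell$. If $m(\psi)=0$ for all non-trivial $\psi$, then all elements of $\FF_\ell^\times$ have the same number $t$ of preimages. Thus $t(\ell-1)=\ell-z$, where $z\leq k$ is the number of zeros of $g$ in $\FF_\ell$. For large $\ell$ this forces $t=z=1$, and $g$ would be injective.
\end{proof}

Fix $m\geq1$ and such characters $\psi_1,\dots,\psi_m$, with distinct prime moduli that do not divide the denominators of $g$. Put
$$F_i=m(\psi_i)^{-1}F_{\psi_i}\qquad(1\leq i\leq m).$$
Let $p$ be a prime dividing neither these moduli nor the denominators of $g$. We regard $\ee$ also as a character of $\QQ_p/\ZZ_p=\ZZ[1/p]/\ZZ$. For $x\in\ZZ[1/p]$, the mean value of $n\mapsto\ee(xg(n))$ is
$$I(x)=\int_{\ZZ_p}\ee(xg(y))\,dy.$$
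Define $\gamma(x)\in\CC^m$ by
$$\gamma_i(x)=\sum_{l\geq1}\varepsilon(l)\psi_i(l)\,I(lx)\,l^{-s}.$$

\begin{lemma}\label{radial}
There is a constant $c_0\neq0$ such that, for all such $x$ and all $i$,
$$\lim_{t\to0^+}t^sF_i(\ee(x)e^{-t})=c_0\,\gamma_i(x).$$
\end{lemma}

\begin{proof}
Let $g_0$ and $w_0$ be the leading monomials of $g$ and $w$, and let $c_0=\int_0^\infty w_0(y)g_0(y)e^{-g_0(y)}dy$. If $\alpha$ is a periodic function with mean $\bar\alpha$, Riemann sums in each residue class give
$$\lim_{u\to0^+}u^s\sum_{n\geq1}\alpha(n)w(n)g(n)e^{-ug(n)}=c_0\bar\alpha.$$
Moreover $\sum_n|w(n)|g(n)e^{-ug(n)}\leq Cu^{-s}$ for all $u>0$. Apply this with $u=lt$ and $\alpha(n)=\psi_i(g(n))\ee(lxg(n))$. By the Chinese remainder theorem $\bar\alpha=m(\psi_i)I(lx)$. Now sum over $l$, using dominated convergence.
\end{proof}

\subsection{Exponential sums}
For each root $\xi$ of $g'$ write
$$g(\xi+T)=g(\xi)+c_\xi T^{\nu_\xi}+\text{higher terms},\qquad c_\xi\neq0,$$
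and let $\nu=\max_\xi\nu_\xi$. There is at least one root because $k\geq2$, and $\nu\geq2$. Let $K\subset\CC$ be a Galois number field containing the group $\mu_\nu$ of $\nu$-th roots of unity, all the $\xi$, and $\nu$-th roots of all the $c_\xi$. Let $\Sigma$ be the set of primes that ramify in $K$ or divide $\nu$ or $b$. Let $\CX$ be the set of completely multiplicative functions $\chi:\ZZ_{>0}\to\mu_\nu$ with $\chi(\ell)=1$ for $\ell\in\Sigma$. For $\chi\in\CX$ define a matrix $\Lambda(\chi)$, with $m$ rows and $\nu-1$ columns, by
\begin{equation}\label{Lambda}
\begin{aligned}
\Lambda_{ij}(\chi)&=\sum_{l\geq1}\varepsilon(l)\psi_i(l)\chi(l)^jl^{-s}\\
&=(1-\psi_i(b)b^{1-s})\prod_\ell\bigl(1-\psi_i(\ell)\chi(\ell)^j\ell^{-s}\bigr)^{-1}.
\end{aligned}
\end{equation}
All its entries are non-zero, since $s>1$.

\begin{prop}\label{limit}
For every $\chi\in\CX$ there is a non-zero $\omega\in\CC^{\nu-1}$ such that $\Lambda(\chi)\omega$ is a limit of scalar multiples of vectors $\gamma(x)$.
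\end{prop}

\begin{proof}
We first approximate $\chi$ by Dirichlet characters. The field $K'=K(\ell^{1/\nu}:\ell\in\Sigma)$ is Galois over $\QQ$ and unramified outside $\Sigma$. A prime $\ell\notin\Sigma$ therefore has valuation $1$ at the places of $K'$ above it. By Kummer theory, the $\nu$-th roots of any $n$ such primes generate an extension of $K'$ with group $\mu_\nu^n$. Chebotarev's theorem then provides a sequence of primes $\mathfrak p$ of $K'$ of degree one, with norms $p\to\infty$, whose $\nu$-th power residue symbols $\chi_p$ satisfy
$$\chi_p(l)=\chi(l)\quad\text{for each fixed $l$ and all large $p$ in the sequence}.$$
Here $\chi_p$ is a character of $\FF_p^\times$ of exact order $\nu$. We embed $K$ in $\QQ_p$ by means of $\mathfrak p$. For large $p$, the $\xi$ lie in $\ZZ_p$, are distinct modulo $p$, and account for all the roots of $g'$ modulo $p$. The $c_\xi$ are $\nu$-th powers of units.

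Let $u\in\ZZ_p^\times$, $j\geq2$, and $h\in\ZZ_p[y]$. If $h'(y_0)$ is a unit, the substitution $y\mapsto y+p^{j-1}$ shows that
\begin{equation}\label{phase}
\int_{y_0+p\ZZ_p}\ee(uh(y)/p^j)\,dy=0.
\end{equation}
Thus only the classes $\xi+p\ZZ_p$ contribute to $I(u/p^j)$. In particular $|I(u/p^\nu)|\leq(k-1)/p$. The contribution of $\xi$ to $I(u/p^{\nu+1})$ is
$$\frac1p\,\ee\Bigl(\frac{ug(\xi)}{p^{\nu+1}}\Bigr)\int_{\ZZ_p}\ee\Bigl(\frac{uh_\xi(y)}{p^{\nu+1-\nu_\xi}}\Bigr)dy,$$
where $h_\xi(y)=p^{-\nu_\xi}(g(\xi+py)-g(\xi))\equiv c_\xi y^{\nu_\xi}\pmod p$. If $\nu_\xi<\nu$, then \eqref{phase} bounds the last integral by $1/p$. If $\nu_\xi=\nu$, that integral is
$$\frac1p\sum_{y\bmod p}\ee(uy^\nu/p)=\frac1p\sum_{j=1}^{\nu-1}\chi_p(u)^j\,\tau(\bar\chi_p^{\,j}),$$
where the Gauss sums $\tau(\bar\chi_p^{\,j})$ have absolute value $\sqrt p$. Hence, uniformly in $u$,
\begin{equation}\label{gauss}
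p^{3/2}I\Bigl(\frac u{p^{\nu+1}}\Bigr)=\sum_{\nu_\xi=\nu}\ee\Bigl(\frac{ug(\xi)}{p^{\nu+1}}\Bigr)\sum_{j=1}^{\nu-1}\chi_p(u)^j\frac{\tau(\bar\chi_p^{\,j})}{\sqrt p}+O(p^{-1/2}).
\end{equation}

By Dirichlet's theorem on simultaneous approximation, there are integers $a_p$ with $1\leq a_p<p$ such that $\ee(a_pg(\xi)/p^{\nu+1})\to1$ for every $\xi$. Put $x_p=a_p/p^{\nu+1}$. After passing to a subsequence, the limits
$$\omega_j=\#\{\xi:\nu_\xi=\nu\}\cdot\lim_p\chi_p(a_p)^j\,\tau(\bar\chi_p^{\,j})/\sqrt p$$
exist, and they are non-zero. For each fixed $l$, \eqref{gauss} gives
$$p^{3/2}I(lx_p)\longrightarrow\sum_{j=1}^{\nu-1}\omega_j\chi(l)^j,$$
and the left side is uniformly bounded when $p\nmid l$. In the series for $p^{3/2}\gamma_i(x_p)$, the terms in which $p$ divides $l$ exactly once contribute $O(p^{1/2-s})$. Those with $p^2\mid l$ contribute $O(p^{3/2-2s})$, by the trivial bound $|I|\leq1$. Both contributions tend to $0$. By dominated convergence, $p^{3/2}\gamma(x_p)\to\Lambda(\chi)\omega$.
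\end{proof}

\subsection{Independence of Euler products}

\begin{lemma}\label{dense}
The matrices $\Lambda(\chi)$, $\chi\in\CX$, are Zariski dense in $\CC^{m(\nu-1)}$.
\end{lemma}

\begin{proof}
Suppose not, and let $R$ be a non-zero polynomial of minimal degree that vanishes on all of them. Fix $\chi\in\CX$ and an invertible class $c$ modulo the product of the moduli of the $\psi_i$. There are infinitely many primes $\ell\notin\Sigma$ in the class $c$ at which $\chi$ takes one and the same value $\zeta_0$. Let $\zeta\in\mu_\nu$. If we change $\chi(\ell)$ to $\zeta$ at one such prime we remain in $\CX$, and by \eqref{Lambda} the entry $\Lambda_{ij}(\chi)$ is multiplied by
$$1+\psi_i(c)(\zeta^j-\zeta_0^j)\ell^{-s}+O(\ell^{-2s}).$$
Apply $R$, multiply by $\ell^s$, and let $\ell\to\infty$. We find that
$$\sum_{i,j}\frac{\partial R}{\partial\Lambda_{ij}}(\Lambda(\chi))\,\Lambda_{ij}(\chi)\,\psi_i(c)\zeta^j$$
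is independent of $\zeta$. Its average over $\zeta$ is zero, so it vanishes for all $c$ and $\zeta$. The characters $(c,\zeta)\mapsto\psi_i(c)\zeta^j$ are distinct and the $\Lambda_{ij}(\chi)$ are non-zero. Hence every partial derivative of $R$ vanishes at every $\Lambda(\chi)$. By minimality $R$ is a non-zero constant, which is absurd.
\end{proof}

\section{Prime parts}\label{primes}

Let $\Pi_{\rm pr}(q)=\prod_p(1-q^p)^{-1}$. With $b$ and $\varepsilon$ as before, we now put
$$F=\theta\log\Pi_{\rm pr}^{(b)}=\sum_{l\geq1}\sum_p\varepsilon(l)\,p\,q^{lp}.$$
In this section $s$ is a complex variable, and $c$ runs over the squarefree positive integers prime to $b$. Define
$$\beta_c(s)=\prod_{\ell\mid c}\frac{\ell^{1-s}-1}{\ell-1},\qquad B_c(s)=\Gamma(s)\zeta(s)(1-b^{1-s})\beta_c(s),$$
and the formal series
$$\varphi_c=\sum_{j\geq0}(-1)^jB_c^{(j)}(2)\,\lambda^{-j-1}\in\lambda^{-1}\CC[[\lambda^{-1}]].$$
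With $\delta=d/d\lambda$, this can be written $\varphi_c=B_c(2+\delta)\lambda^{-1}$.

\subsection{Expansions near roots of unity}

\begin{lemma}\label{expand}
Let $\lambda=\log(1/t)$. For each $i\geq0$, as $t\to0^+$, there is an asymptotic expansion
$$t^{i+2}(\theta^iF)(\ee(1/c)e^{-t})\sim(2+\delta)(3+\delta)\cdots(i+1+\delta)\,\varphi_c,$$
the product being empty when $i=0$.
\end{lemma}

\begin{proof}
The mean of $\ee(la/c)$ over the invertible classes $a$ modulo $c$ is
$$\kappa(l)=\prod_{\ell\mid c,\ \ell\nmid l}\frac{-1}{\ell-1}.$$
Comparing Euler factors, and using $\kappa(bl)=\kappa(l)$, we obtain
$$\Gamma(s)\sum_l\varepsilon(l)\kappa(l)l^{-s}=B_c(s).$$
Fix an integer $A\geq1$. The left side in the lemma is $\sum_l\varepsilon(l)l^{-2}J_l$, where
$$J_l=(lt)^{i+2}\sum_p\ee(lp/c)\,p^{i+1}e^{-ltp}.$$
We have $J_l=O(1)$ uniformly, so the terms with $l>\lambda^A$ contribute $O(\lambda^{-A})$. For $l\leq\lambda^A$ we use the prime number theorem for the fixed modulus $c$, with error $O(y/\log^Ay)$. Partial summation and the substitution $z=lty$ give
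\begin{align*}
J_l&=\kappa(l)\int_{2lt}^\infty\frac{z^{i+1}e^{-z}\,dz}{\lambda+\log(z/l)}+O(\lambda^{-A})\\
&=\kappa(l)\sum_{j<A}\frac{(-1)^j}{\lambda^{j+1}}\int_0^\infty z^{i+1}e^{-z}\log^j(z/l)\,dz+O\bigl(\lambda^{-A}\log^A(2l)\bigr).
\end{align*}
After summation over $l$, the coefficient of $(-1)^j\lambda^{-j-1}$ is the $j$-th derivative at $s=2$ of
$$\Gamma(s+i)\sum_l\varepsilon(l)\kappa(l)l^{-s}=s(s+1)\cdots(s+i-1)B_c(s).$$
Multiplying $B_c$ by $s$ amounts to applying $2+\delta$ to $\varphi_c$, and the lemma follows.
\end{proof}

\subsection{Independence of the coefficients}

\begin{lemma}\label{jets}
For each $n\geq1$, the vectors $(B_c^{(j)}(2))_{0\leq j<n}$ are Zariski dense in $\CC^n$.
\end{lemma}

\begin{proof}
Let $J$ be the unit group of $\CC[s]/(s-2)^n$. The value at $2$, together with the first $n-1$ derivatives of the logarithm, identifies $J$ with $\mathbb G_m\times\mathbb G_a^{n-1}$. Since $B_1(2)\neq0$, it suffices to show that the $\beta_c$ are dense in $J$.

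Let $H_T\subset J$ be the Zariski closure of the set of those $\beta_c$ for which all prime factors of $c$ exceed $T$. These closed sets decrease, so $H_T$ equals a fixed $H$ for large $T$. If the prime factors of $c$ exceed such a $T$, and $T'>\max(c,T)$, then $\beta_cH=\beta_cH_{T'}\subset H$. Hence $H$ is a closed submonoid of $J$, and therefore a subgroup. It contains $\beta_\ell$ for all large $\ell$.

If $H\neq J$, then $H$ is killed by a non-trivial character of $\mathbb G_m$ or by a non-zero linear form on $\mathbb G_a^{n-1}$. The first is impossible because $\beta_\ell(2)=-1/\ell$. The second is impossible because
$$(\log\beta_\ell)^{(j)}(2)\sim-(-\log\ell)^j/\ell\qquad(j\geq1,\ \ell\to\infty),$$
so that the term of highest index in a linear form dominates the others.
\end{proof}

\section{The main theorem}

\begin{thm}\label{main}
Let $\Pi$ be one of the following:
\begin{itemize}
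\item[(a)] $\prod_{n\geq1}(1-q^{g(n)})^{-w(n)}$, where $g$ is a polynomial of degree at least $2$ that takes positive integer values at the positive integers, and $w$ is a non-zero integer-valued polynomial;
\item[(b)] $\prod_p(1-q^p)^{-1}$.
\end{itemize}
Then $\Pi$ satisfies no non-trivial algebraic differential equation over $\CC(q)$. The same is true of $\Pi(q)/\Pi(q^b)$ for every integer $b\geq2$.
\end{thm}

\begin{proof}
Suppose $\Pi^{(b)}$ is differentially algebraic for some $b$ with $2\leq b\leq\infty$. Then so is $F=\theta\log\Pi^{(b)}$. Let $r$ be the order of $F$.

(a) We use the notation of \S\ref{poly}, with $m=r+\nu-1$. By Proposition \ref{twist}, the series $F_1,\dots,F_m$ are algebraic over $\CC\langle F\rangle$. Hence the ring $\CC[F_1,\dots,F_m]$ has dimension at most $r$. Let $Y\subset\CC^m$ be the closed cone defined by the top-degree homogeneous parts of all polynomial relations among the $F_i$. Passing to the associated graded ring does not change the dimension, so $\dim Y\leq r$.

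By Lemma \ref{radial}, $Y$ contains every $\gamma(x)$. By Proposition \ref{limit}, every $\Lambda(\chi)$ therefore lies in the projection to the first factor of
$$\{(\Lambda,[\omega])\in\CC^{m(\nu-1)}\times\PP^{\nu-2}:\Lambda\omega\in Y\}.$$
For fixed $\omega\neq0$ the map $\Lambda\mapsto\Lambda\omega$ is a linear surjection onto $\CC^m$. So this variety has dimension at most
$$(\nu-2)+m(\nu-2)+r=m(\nu-1)-1.$$
This contradicts Lemma \ref{dense}.

(b) We use the notation of \S\ref{primes}. Let $R(F,\theta F,\dots,\theta^rF)=0$ be a non-trivial relation with constant coefficients. Give $\theta^iF$ the weight $i+2$, and let $R_0$ be the part of $R$ of highest weight $D$. Put $q=\ee(1/c)e^{-t}$ and multiply the relation by $t^D$. The terms of lower weight are $O(t)$, so Lemma \ref{expand} yields the formal identity
$$R_0\bigl(\varphi_c,(2+\delta)\varphi_c,\dots,(2+\delta)\cdots(r+1+\delta)\varphi_c\bigr)=0.$$
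After an invertible triangular change of variables, this reads
$$R_1(\varphi_c,\delta\varphi_c,\dots,\delta^r\varphi_c)=0,$$
where $R_1\neq0$ does not depend on $c$. For $\varphi\in\lambda^{-1}\CC[[\lambda^{-1}]]$, each coefficient of $R_1(\varphi,\dots,\delta^r\varphi)$ is a polynomial in finitely many coefficients of $\varphi$. By Lemma \ref{jets} all these polynomials are zero. Thus $R_1(\varphi,\dots,\delta^r\varphi)=0$ for every $\varphi\in\lambda^{-1}\CC[\lambda^{-1}]$. The values of $\varphi,\dots,\delta^r\varphi$ at $\lambda=1$ can be prescribed arbitrarily, so $R_1=0$. This is a contradiction.
\end{proof}

\begin{remark}
Taking $w=1$ gives partitions into squares, $k$-th powers, triangular numbers, and so on, and $b=2$ gives partitions into distinct parts. If $g$ repeats a value, it does so only finitely often, and removing the repetitions changes $\Pi$ by a rational factor. By additivity of transcendence degrees, the theorem remains true when the coefficients of the equation are allowed to be arbitrary differentially algebraic series, for example theta constants or quasimodular forms.
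\end{remark}

\section{Open questions}

\subsection{Arbitrary sparse sets of parts}
Is $\prod_{a\in A}(1-q^a)^{-1}$ differentially transcendental for every infinite set $A$ of density zero? Proposition \ref{twist} applies to any $A$. The argument of \S\ref{poly}, however, depends on the uneven distribution of polynomial values in residue classes, and says nothing about a sparse set that is equidistributed.

\subsection{Several products at once}
One expects the series $\prod_n(1-q^{n^k})^{-1}$, for $k=2,3,\dots$, together with all their derivatives, to be algebraically independent. Our proof does not show this. The counting in Proposition \ref{twist} requires a base field of finite transcendence degree, and by Theorem \ref{main} each one of these series already generates a differential field of infinite transcendence degree.

\appendix

\section{Proof of the multiplicity estimate}\label{app}

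\subsection{Review of three classical results}
We use the following statements.
\begin{itemize}
\item[(G)] (Gabrielov \cite{G}.) Let $D$ be a polynomial vector field on $\CC^{n+1}$. There is a constant $C$ with the following property. If $R$ has degree at most $W$, where $W\geq2$, and if $D^jR$ vanishes for all $j\leq W^C$ at a point where $D$ does not vanish, then $R$ vanishes on the trajectory through that point.
\item[(K)] (Koll\'ar \cite{Ko}.) If an ideal $J$ of a polynomial ring in $n+1$ variables over $\CC$ is generated in degree at most $d$, then $Q^N\in J$ for every $Q\in\sqrt J$, with $N=\max(3,d)^{n+1}$.
\item[(T)] (Hukuhara, Turrittin, Levelt \cite{L}.) For a suitable integer $e\geq1$, a linear system $\theta z=\Omega z$ over $\CC((q))$ can be brought, by a change of basis over $\CC((q^{1/e}))$, to the form $\Omega=\mathrm{diag}(\lambda_1,\dots,\lambda_n)+\mathcal N$. Here $\lambda_i\in\CC[q^{-1/e}]$, and $\mathcal N$ is a constant nilpotent matrix that commutes with the diagonal part.
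\end{itemize}
As in Nesterenko's method, the problem is to bound the contact of the solution with invariant subvarieties. We use (T) to do this in terms of their degree.

\subsection{Varieties over the Puiseux field}
Let $\KK_e=\CC((q^{1/e}))$ and let $\KK=\bigcup_e\KK_e$, an algebraically closed field. Let $v$ be its valuation, with $v(q)=1$, and $\mathcal O$ its valuation ring. The valuation of a vector, or of a polynomial, is the minimum of the valuations of its entries, or of its coefficients.

\begin{lemma}\label{proj}
Let $Y\subset\KK^n$ be a closed algebraic set, defined over $\KK_e$, whose irreducible components have total degree at most $d$. Suppose $Y$ has no point $z$ with $v(z)>0$. Then there is a polynomial $Q\in\KK_e[z]$ of degree at most $d$ that vanishes on $Y$, with $v(Q)\geq0$ and $Q(0)=1$.
\end{lemma}

\begin{proof}
It is enough to find $Q$ over $\KK$, since we can then average its conjugates over $\KK_e$. Taking products, we may assume that $Y$ is irreducible, of dimension $m<n$. The reduction of its projective closure $\bar Y$ is a closed subset of $\PP^n(\CC)$ of dimension $m$ that does not contain the origin. Choose independent linear forms $L_1,\dots,L_{m+1}$ in $z$, with complex coefficients, whose common zero set in $\PP^n(\CC)$ misses this reduction. The projection $(1:L_1:\dots:L_{m+1})$ is then defined on $\bar Y$ and commutes with reduction. Its image is a hypersurface in $\PP^{m+1}$ of degree at most $\deg Y$, whose reduction does not contain $(1:0:\dots:0)$. A primitive equation of this hypersurface over $\mathcal O$ therefore takes a unit value at that point. Pull the equation back and divide by the unit.
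\end{proof}

\subsection{Proof of Proposition \ref{mult}}
All constants are independent of $R$ and $W$.

\subsubsection{An invariant ideal}
Consider the vector field
$$D=S\,q\frac\partial{\partial q}+\sum_iA_i\frac\partial{\partial X_i}$$
on $\CC^{n+1}$. For $Q\in\CC[q,X]$ we have $(DQ)(q,x)=S(x)\,\theta(Q(q,x))$, so $D$ does not decrease the order along $x$. Let $J$ be the ideal generated by the $D^jR$ with $j\leq W^C$, where $C$ is as in (G). Put
$$\mathfrak a=\{Q\in\CC[q,X]:qSQ\in\sqrt J\}.$$
This is the ideal of the set of zeros of $J$ in the open set $qS\neq0$. By (G) that set is locally invariant under the flow, so $D\mathfrak a\subset\mathfrak a$. By (K), every $Q\in\mathfrak a$ satisfies $(qSQ)^N\in J$ with $N\leq W^C$. Hence
$$\ord R(x)\leq W^C\bigl(1+\ord S(x)+\ord Q(q,x)\bigr).$$
It thus suffices to find $Q\in\mathfrak a$ with $\ord Q(q,x)\leq W^C$.

Let $Y\subset\KK^n$ be the zero set of $\mathfrak a$, with $q$ regarded as a scalar. It is a union of irreducible components of the zero set of $J$. By B\'ezout's theorem its total degree is at most an integer $d$ with $2\leq d\leq W^C$. Since the characteristic is zero, $\mathfrak a\KK_e[X]$ is a radical ideal for every $e$. Since $R\in\mathfrak a$, the point $x$ does not lie on $Y$.

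\subsubsection{Local coordinates}
Extend $\partial=S^{-1}D$ to a derivation of $\KK[X,1/S]$ that acts as $\theta$ on $\KK$. It preserves the ideal generated by $\mathfrak a$. By \eqref{system}, $\partial(X-x)$ vanishes at $X=x$. By (T) there are $e$ and $G\in GL_n(\KK_e)$ such that $z=G(X-x)$ satisfies
$$\partial z=\Omega z+H(z)/S.$$
Here $\Omega$ has the form described in (T), and $H$ is a vector of polynomials with no terms of degree less than $2$. Choose an integer $\kappa\geq1$ with $v(\lambda_i)\geq-\kappa$ for all $i$.

For an integer $N\geq C$ put $u=q^{-N}z$. Extend the valuation of polynomials in $u$ multiplicatively to $\KK_e[u,1/S]$. As a polynomial in $u$, the quotient $S/S(x)$ is $1$ plus terms of positive valuation. So an element of positive valuation takes values of positive valuation at all points with $v(u)\geq0$. We can write $\partial=\partial_0+\partial_1$, where $\partial_0$ acts as $\theta$ on $\KK_e$ and
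$$\partial_0u=(\Omega-N)u.$$
The derivation $\partial_0$ lowers valuations by at most $\kappa$, and $\partial_1$ raises them by at least $N-C$.

\subsubsection{The distance from $x$ to $Y$}
We claim that there is an integer $N_0\leq d^C$ with the following property. \emph{If $N\geq N_0$ and $Y$ has no point with $v(z)>N+1$, then $Y$ has no point with $v(z)\geq N$.}

Apply Lemma \ref{proj} in the coordinates $u/q$. We obtain $Q=1+Q_+\in\mathfrak a\KK_e[X]$, where $Q_+$ is a polynomial in $u$ of degree at most $d$, without constant term, and $v(Q_+)\geq-d$. Group the monomials $u^\alpha$, $1\leq|\alpha|\leq d$, into blocks according to the degree $|\alpha|$ and the value of
$$\mu=\sum_i\alpha_i\lambda_i-N|\alpha|\in\CC[q^{-1/e}].$$
There are at most $\Delta=(d+1)^n$ monomials in all. The $\KK_e$-span of a block is stable under $\partial_0$, which acts there as $\theta+\mu+\mathcal N'$. Here $\theta$ acts on the coefficients, and $\mathcal N'$ is a constant operator with $(\mathcal N')^\Delta=0$.

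We now apply to $Q_+$ a succession of operators $1-\gamma\partial_0$ with $\gamma\in\KK_e$ and $v(\gamma)\geq0$. Each preserves the blocks and lowers valuations by at most $\kappa$.

First consider the blocks with $\mu\in\CC$. For these, $\operatorname{Re}\mu<0$ once $N\geq C$. For each such block, and each $j\in\frac1e\ZZ$ with $-d\leq j\leq0$, apply $(1-(j+\mu)^{-1}\partial_0)^\Delta$. On blocks with constant $\mu$ these operators preserve the powers of $q$, and the one just written kills the terms in $q^j$ of its own block. After this step, the components in all these blocks have positive valuation.

Next let $\sigma$ run through $1/e,2/e,\dots,\kappa$ in increasing order. Suppose $T'$ operators have been used before stage $\sigma$, so that all components have valuation at least $-d-\kappa T'$. For each block with $v(\mu)=-\sigma$, apply $1-\mu^{-1}\partial_0$ a total of $e(d+\kappa T')+1$ times. On its own block this operator equals $-\mu^{-1}(\theta+\mathcal N')$, which raises valuations by at least $1/e$. On a block with parameter $\mu'$, where $v(\mu')\geq-\sigma$, it does not lower valuations. After stage $\sigma$, the components in all blocks with $v(\mu')\geq-\sigma$ therefore have positive valuation.

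The number of stages is bounded. So the total number of operators is $T\leq d^C$, with a bound independent of $N$, and their composite $P_0$ satisfies $v(P_0Q_+)>0$. Let $P$ be the same composite with $\partial$ in place of $\partial_0$. Both operators fix $1$. Replacing one factor at a time, we obtain
$$v(PQ-P_0Q)\geq N-C-d-\kappa T.$$
This is positive when $N\geq N_0$, for a suitable $N_0\leq d^C$. Then $v(PQ-1)>0$. But $PQ$ lies in the ideal generated by $\mathfrak a$. So $Y$ has no point with $v(u)\geq0$, which proves the claim.

\subsubsection{Conclusion}
Since $Y$ is closed and $x\notin Y$, the hypothesis of the claim holds for all large $N$. By descending induction, $Y$ has no point with $v(z)\geq N_0$. Hence it has no point with $v(X-x)>N_1$, for some positive integer $N_1\leq N_0+C$.

Apply Lemma \ref{proj} over $\CC((q))$ in the coordinates $q^{-N_1}(X-x)$, and multiply the result by $q^{dN_1}$. This gives
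$$Q_1\in\CC[[q]][X]\cap\mathfrak a\,\CC((q))[X],\qquad Q_1(x)=q^{dN_1}.$$
The ring $\CC[q,X]/\mathfrak a$ has no $q$-torsion, and $\CC[[q]]$ is flat over $\CC[q]$. Therefore $Q_1\in\mathfrak a\,\CC[[q]][X]$. It follows that some $Q\in\mathfrak a$ satisfies $\ord Q(q,x)\leq dN_1\leq W^C$, as required. \qed

\end{document}
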